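\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfQ}{{\mathbf Q}}
\newcommand{\db}{{\overline\partial}}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\Res}{\operatorname{Res}}

\title{Obstruction flat circle bundles and eigenvalues of the Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(L,h)$ be a negative Hermitian line bundle over a compact complex manifold
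$M$ of dimension $n$, and $\omega$ the K\"ahler form given by its curvature. We
call $\omega$ obstruction flat if Fefferman's obstruction vanishes on the unit
circle bundle. Ebenfelt, Xiao and Xu proved that this holds when the Ricci
eigenvalues of $\omega$ are constant, and the converse is known for $n=1$. We
show that the converse fails for every $n\ge2$, even if one is allowed to change
the Reeb vector field of the circle bundle. More generally, on a Fano manifold
which is K\"ahler-Einstein or toric, every rational K\"ahler class near the
anticanonical class contains an obstruction flat metric. The converse also fails
in the canonical class of a product of two curves. The proofs rest on the
vanishing of a Futaki type invariant and on a formula for the Hessian.
\end{abstract}

\maketitle

\section{Introduction.}

Let $S$ be a strictly pseudoconvex hypersurface in a complex manifold of
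dimension $n+1$. Fefferman \cite{Fef} showed that the equation for a
K\"ahler-Einstein metric which is complete at $S$ can be solved smoothly up to an
error of order $n+2$. The leading term of the error is a local CR invariant, and
$S$ is said to be {\it obstruction flat} if this invariant vanishes. For the
boundary of a bounded domain in $\bfC^{n+1}$ this happens exactly when the
expansion of the Cheng-Yau solution \cite{CY} has no logarithmic terms, see
\cite{LM}, \cite{Gra}.

Germs of obstruction flat hypersurfaces are plentiful by Graham \cite{Gra}.
Compact ones are harder to find, and the usual source is the unit circle bundle
of a negative line bundle over a compact K\"ahler manifold $(M,\omega)$. Takeuchi
\cite{Tak} proved that Sasakian $\eta$-Einstein manifolds are obstruction flat,
which covers the case where $\omega$ is Einstein. Ebenfelt, Xiao and Xu
\cite{EXX} proved that it is enough for the eigenvalues of the Ricci tensor of
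$\omega$ to be constant.

This leads to the converse question: if the circle bundle over a compact $M$ is
obstruction flat, are the Ricci eigenvalues constant? For curves the answer is
yes by Ebenfelt \cite{Eb}, see also Curry-Ebenfelt \cite{CE}. For surfaces of
constant scalar curvature a necessary and sufficient condition for obstruction
flatness is given in \cite{EXX}. In higher dimensions the question has to be put
with some care, because obstruction flatness depends only on the CR structure
while the Ricci eigenvalues depend on the Reeb vector field. For instance, the
irregular Sasaki-Einstein metrics of Futaki-Ono-Wang \cite{FOW} live on circle
bundles over toric Fano manifolds which may have no K\"ahler metric of constant
scalar curvature. Thus the real question is whether an obstruction flat circle
bundle over a compact manifold has constant transverse Ricci eigenvalues for
{\it some} Reeb vector field. As far as we know, this was so in all previously
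known examples.

Our main result, Theorem \ref{main}, answers this question in the negative in
every dimension $n\ge2$. It is deduced from an existence result, Theorem
\ref{exist}, which produces obstruction flat metrics in all rational classes near
the anticanonical class of a K\"ahler-Einstein or toric Fano manifold. In
particular neither the Futaki character nor a non-reductive automorphism group
prevents their existence. Theorem \ref{canonical} gives a negative answer of a
different kind, in a K\"ahler class which does contain an Einstein metric.

We treat obstruction flat metrics in the way extremal K\"ahler metrics are
treated by Calabi \cite{Cal} and LeBrun-Simanca \cite{LS}. They are the critical
points of a functional whose Hessian at an Einstein metric contains the square of
the Lichnerowicz operator as a factor. For pseudo-Einstein CR manifolds the
variational character of the obstruction is due to Hirachi-Marugame-Matsumoto
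\cite{HMM}, and the factorization of the linearized operator on $\eta$-Einstein
manifolds is due to Takeuchi \cite{Tak}. The circle bundles of Theorem \ref{main}
lie outside the setting of these papers, and we give direct proofs of the
formulae we use.

Section 2 contains the statements and two integral identities for the
obstruction function. In section 3 we compute the Hessian and prove Theorems
\ref{main} and \ref{exist}. In section 4 we construct the examples in the
canonical class by bifurcation.

\section{The obstruction function and its variational set-up.}

For a K\"ahler form $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ we write
$\rho=-\ddb\log\det g$ for the Ricci form, $\scal=\mathrm{tr}_\omega\rho$ for the
scalar curvature, and $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. The Ricci
eigenvalues are the eigenvalues of $\rho$ with respect to $\omega$.

We recall Fefferman's construction in a form free of coordinates. Let $S$ be a
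strictly pseudoconvex hypersurface in a complex manifold of dimension $n+1$, and
$u$ a defining function which is positive on the pseudoconvex side. Consider
volume forms $\mu$ on that side such that $u^{n+2}\mu$ extends to a smooth volume
form up to $S$, and put
\begin{equation}\label{defJ}
\tw=\frac1{n+2}\,\ddb\log\mu,\qquad J=\frac{\tw^{n+1}}{\mu}.
\end{equation}
By \cite{Fef}, \cite{Gra}, one can choose $\mu$ so that $J=1+O(u^{n+2})$. For
such $\mu$ the form $\tw^{n+1}-\mu$ is smooth up to $S$, and its value along $S$
does not depend on the choice of $\mu$. This value is the {\it obstruction} of
$S$. It is local and is preserved by biholomorphisms.

Now let $(L,h)$ be a Hermitian holomorphic line bundle over a complex manifold
$M$ of dimension $n$. On the complement $L^\times$ of the zero section put
$t=\log|\cdot|_h^2$ and $s=-t$. We assume that $\omega:=\ddb t$ is a K\"ahler
form on $M$, so that $[\omega]=-2\pi c_1(L)$, and we do not distinguish objects
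on $M$ from their pull-backs. The circle bundle $S=\{s=0\}$ is strictly
pseudoconvex. Using the volume form
$$\Omega=(n+1)\,\omega^n\wedge i\partial s\wedge\db s$$
on $L^\times$, we write the obstruction of $S$ as $\cO(\omega)\,\Omega$. We shall
see in Lemma \ref{local} that $\cO(\omega)$ is a local invariant of $\omega$, and
we say that $\omega$ is obstruction flat if $\cO(\omega)=0$. A K\"ahler class is
called {\it rational} if it lies in $2\pi H^2(M,\bfQ)$. On a compact manifold
every K\"ahler form in a rational class has a multiple which arises from some
$(L,h)$.

Our main result reads as follows.

\begin{thm}\label{main}
For every $n\ge2$ there are a Fano manifold $M$ of dimension $n$ and a negative
Hermitian line bundle $(L,h)$ over $M$ whose circle bundle $S$ is obstruction
flat and such that
\begin{itemize}
\item[(a)] no K\"ahler metric in the class $-2\pi c_1(L)$ has constant Ricci
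eigenvalues;
\item[(b)] the identity component of the CR automorphism group of $S$ consists
of the rotations of the fibres.
\end{itemize}
In particular, no Sasakian structure compatible with the CR structure of $S$ has
constant transverse Ricci eigenvalues.
\end{thm}

The metrics are supplied by the next theorem.

\begin{thm}\label{exist}
Let $M$ be a Fano manifold. Suppose that $K_M^\times$ carries a Ricci-flat
K\"ahler cone metric whose radial function $r$ is invariant under the rotations
of the fibres and tends to $0$ at the zero section. Then every rational K\"ahler
class sufficiently close to $2\pi c_1(M)$ contains an obstruction flat metric.
\end{thm}

\begin{rem}\label{hyp}
The hypothesis holds if $M$ is K\"ahler-Einstein, with $r$ a power of the induced
norm on $K_M$. It also holds for every toric Fano manifold, since by \cite{FOW}
the cone $K_M^\times$ then has a Ricci-flat K\"ahler cone metric invariant under
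the compact torus. We make no claim about classes far from $c_1(M)$.
\end{rem}

We begin with the local form of $\cO(\omega)$.

\begin{lem}\label{local}
There are unique functions $v_1,\dots,v_{n+1}$ on $M$ such that, for every smooth
function $v=\sum_{j=1}^{n+1}v_js^j+O(s^{n+2})$ of $(z,s)$, the volume form
\begin{equation}\label{mu}
\mu=s^{-n-2}e^{(n+2)v}\,\Omega
\end{equation}
satisfies $J=1+O(s^{n+2})$. For such $v$ we have
$J=1+\cO(\omega)s^{n+2}+O(s^{n+3})$. The $v_j$ and $\cO(\omega)$ are universal
polynomials in the curvature of $\omega$ and its covariant derivatives. Moreover
$\cO(c\omega)=c^{-n-2}\cO(\omega)$ for constants $c>0$, and
$$\cO(\omega)=c_n\Delta^{n+1}\scal+
(\text{terms with at most $2n$ derivatives of the curvature}),$$
where $c_n\ne0$.
\end{lem}

\begin{proof}
Since $\ddb\log\Omega=-\rho$, we have
\begin{equation}\label{tw}
\tw=\ddb\Psi-\frac{\rho}{n+2},\qquad \Psi=-\log s+v.
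\end{equation}
Let a prime denote $\partial/\partial s$, and let $\partial_M$, $\db_M$ act on
functions of $(z,s)$ with $s$ fixed. From $\ddb s=-\omega$ we obtain
$$\tw=A+i\partial s\wedge\db_Mv'+i\partial_Mv'\wedge\db s
+(s^{-2}+v'')\,i\partial s\wedge\db s,$$
where $A=(s^{-1}-v')\omega+i\partial_M\db_Mv-\rho/(n+2)$. Completing the square
in $\partial s$ gives
$$J\,\omega^n=e^{-(n+2)v}(1+s^2v'')
\Bigl(sA-\frac{s^3\,i\partial_Mv'\wedge\db_Mv'}{1+s^2v''}\Bigr)^n.$$
Let $v\sim\sum_{j\ge1}v_js^j$ and $v_0=0$. Then $J=1$ at $s=0$, and for $j\ge1$
the coefficient of $s^j$ in $J$ is
$$(j+1)(j-n-2)\,v_j+\Delta v_{j-1}-\delta_{j1}\frac{\scal}{n+2}+N_j,$$
where $N_j$ is at least quadratic in $\rho$, $v_1,\dots,v_{j-1}$ and their
derivatives. This determines $v_1,\dots,v_{n+1}$. The coefficient of $s^{n+2}$
does not involve $v_{n+2}$, and it equals $\cO(\omega)$ because
$\tw^{n+1}-\mu=(J-1)\mu$.

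Give weight $1$ to the curvature and weight $1/2$ to each covariant derivative.
By induction $v_j$ has weight $j$, and its part linear in the curvature is a
non-zero multiple of $\Delta^{j-1}\scal$. Likewise $\cO(\omega)$ has weight
$n+2$, and its linear part is a non-zero multiple of $\Delta^{n+1}\scal$. A term
of weight $n+2$ which is at least quadratic in the curvature contains at most
$2n$ derivatives.
\end{proof}

Thus $\cO(\omega)$ is defined for every K\"ahler metric, and
$\cO(\omega+\ddb\phi)=0$ is a quasi-linear elliptic equation of order $2n+6$ for
$\phi$.

For the rest of this section $M$ is compact. We say that a differential form on a
collar $\{0<s\le\delta\}$ is {\it of Laurent type} if its product with some power
of $s$ is smooth up to $S$. For such a form $F$ of top degree we have, as
$\varepsilon\to0$,
$$\int_{\varepsilon<s<\delta}F=(\text{polynomial in }\varepsilon^{-1})
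-\Res(F)\log\varepsilon+O(1),$$
and this defines the number $\Res(F)$. We use two properties of it.
\begin{itemize}
\item[(R1)] If $F=d\beta$ with $\beta$ of Laurent type, then $\Res(F)=0$. This
follows from Stokes' theorem.
\item[(R2)] If $F=(f/s+\text{smooth})\,\Omega$ with $f$ a function on $M$, then
$\Res(F)=2\pi(n+1)\int_Mf\,\omega^n$.
\end{itemize}

\begin{prop}\label{identities}
Let $\omega$ be a K\"ahler form in a rational class.
\begin{itemize}
\item[(a)] If $\grad'\theta=g^{j\bar k}\theta_{\bar k}\,\partial/\partial z^j$ is
holomorphic, in particular if $\theta$ is constant, then
$\int_M\theta\,\cO(\omega)\,\omega^n=0$.
\item[(b)] The one-form $\phi\mapsto\int_M\phi\,\cO(\omega)\,\omega^n$ on the
space of K\"ahler potentials is closed.
\end{itemize}
\end{prop}

\begin{proof}
After scaling, $\omega$ arises from some $(L,h)$. We take $\mu$ as in (\ref{mu})
with $v=\sum_{j=1}^{n+1}v_js^j$.

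(a) Write locally $t=\log|\zeta|^2+\varphi(z)$, where $\zeta$ is a fibre
coordinate, and put $\theta^j=g^{j\bar k}\theta_{\bar k}$. Then
\begin{equation}\label{lift}
V=\theta^j\frac{\partial}{\partial z^j}
+(\theta-\theta^j\varphi_j)\,\zeta\frac{\partial}{\partial\zeta}
\end{equation}
is a globally defined holomorphic vector field on $L^\times$ with $Vt=\theta$.
For $0\le\sigma\le1$ put
$$\tw_\sigma=\sigma\,\ddb\Psi-\frac{\rho}{n+2},\qquad
H_\sigma=\sigma\,V\Psi+\frac{\mathrm{div}_\Omega V}{n+2}.$$
Then $\iota_V\tw_\sigma=i\db H_\sigma$. Contracting the identity
$\partial\Psi\wedge\tw_\sigma^{n+1}=0$ with $V$ gives
$(V\Psi)\,\tw_\sigma^{n+1}=(n+1)\,i\partial\Psi\wedge\db H_\sigma\wedge\tw_\sigma^n$.
Hence
$$\frac{d}{d\sigma}\bigl(H_\sigma\tw_\sigma^{n+1}\bigr)
=-(n+1)\,i\,d\bigl(H_\sigma\,\partial\Psi\wedge\tw_\sigma^n\bigr).$$
We have $\tw_1=\tw$, and $\tw_0^{n+1}=0$ since $\tw_0$ is pulled back from $M$.
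So $\Res(H_1\tw^{n+1})=0$ by (R1). Also
$(n+2)H_1\mu=(\mathrm{div}_\mu V)\mu=d\iota_V\mu$, so $\Res(H_1\mu)=0$. Finally
$H_1=\theta/s+\text{smooth}$, and therefore
$$H_1(\tw^{n+1}-\mu)=\bigl(\theta\,\cO(\omega)/s+\text{smooth}\bigr)\Omega.$$
The assertion follows from (R2).

(b) Let $\phi_1,\phi_2$ be real functions on $M$. Replace $h$ by
$e^{a_1\phi_1+a_2\phi_2}h$, so that $s$, $\omega$, $\mu$ and $\tw$ depend on the
parameters $a_1,a_2$. Let $\partial_{a_j}$ denote differentiation at a fixed
point of $L^\times$, and put
$$\chi_j=\frac{\partial_{a_j}\log\mu}{n+2},\qquad F_j=\chi_j(\tw^{n+1}-\mu).$$
Since $\chi_j=\phi_j/s+\text{smooth}$, (R2) gives
$\Res(F_j)=2\pi(n+1)\int_M\phi_j\,\cO(\omega)\,\omega^n$. From
$\partial_{a_j}\tw=\ddb\chi_j$ and $\partial_{a_j}\mu=(n+2)\chi_j\mu$ we obtain
\begin{align*}
\partial_{a_2}F_1-\partial_{a_1}F_2
&=(n+1)(\chi_1\,\ddb\chi_2-\chi_2\,\ddb\chi_1)\wedge\tw^n\\
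&=(n+1)\,i\,d\bigl((\chi_1\db\chi_2+\chi_2\partial\chi_1)\wedge\tw^n\bigr),
\end{align*}
which has zero residue. It remains to see that $\Res$ commutes with
$\partial_{a_j}$. Pulling back by the fibrewise dilation with factor
$e^{-(a_1\phi_1+a_2\phi_2)/2}$ makes $s$ independent of the parameters, and then
the commutation is clear. This pull-back changes the derivative of a top degree
form $F$ by a Lie derivative $d\iota_YF$ along a smooth vector field $Y$, which
has zero residue by (R1). Hence
$\partial_{a_2}\Res(F_1)=\partial_{a_1}\Res(F_2)$.
\end{proof}

By (b), the obstruction flat metrics in a rational class are the critical points
of a functional. By (a), the analogue of the Futaki character for this functional
is always zero.

\section{Hessian formula at K\"ahler-Einstein metrics}

We put $D=-\Delta$. The following formula is local. It agrees with the
factorization found by Takeuchi \cite{Tak} with the ambient metric.

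\begin{thm}\label{hessian}
Suppose that $\rho=\kappa\omega$ with a constant $\kappa$. Then $\cO(\omega)=0$,
and
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\cO(\omega+\varepsilon\,\ddb\phi)
=\frac{(-1)^{n+1}}{((n+2)!)^2}\,P_\kappa(D)\phi,$$
where
$$P_\kappa(D)=D^2(D-\kappa)^2\prod_{j=1}^{n-1}
\Bigl(D+\frac{j(n-j)}{n+1}\,\kappa\Bigr).$$
\end{thm}

\begin{proof}
Put $a=\kappa/(n+1)$ and $x=a/(e^{as}-1)$, with $x=1/s$ if $a=0$. Then
$dx/dt=x(x+a)$, and $1/x=s+O(s^2)$ is analytic at $s=0$. Take
$\mu=x^{n+1}(x+a)\,\Omega$. The derivative of $\log(x^{n+1}(x+a))$ with respect
to $t$ is $(n+2)x+\kappa$, so that (\ref{defJ}) becomes the Calabi ansatz
$$\tw=x\,\omega+x(x+a)\,i\partial t\wedge\db t.$$
Thus $J\equiv1$ and $\cO(\omega)=0$. This $\mu$ has the form (\ref{mu}), and by
Lemma \ref{local} its function $v$ is $\sum_{j\le n+1}v_j(\omega)s^j+R(s)$ with
$R(s)=O(s^{n+2})$.

Replace $h$ by $e^{\varepsilon\phi}h$, so that $s_\varepsilon=s-\varepsilon\phi$
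and $\omega_\varepsilon=\omega+\varepsilon\,\ddb\phi$. Define $\mu_\varepsilon$
by (\ref{mu}) with
$v=\sum_{j\le n+1}v_j(\omega_\varepsilon)s_\varepsilon^j+R(s_\varepsilon)$. Then
$$J_\varepsilon=1+\cO(\omega_\varepsilon)\,s_\varepsilon^{n+2}
+s_\varepsilon^{n+3}G_\varepsilon,$$
where $G_\varepsilon$ is smooth and $G_0=0$. Let a dot denote the derivative at
$\varepsilon=0$, and put $\chi=\dot\mu/((n+2)\mu)$. Differentiating (\ref{defJ})
we get
\begin{equation}\label{lin}
\widetilde\Delta\chi-(n+2)\chi=\dot\cO\,x^{-n-2}+O(x^{-n-3}),
\end{equation}
where $\widetilde\Delta=\mathrm{tr}_{\tw}\,\ddb$. The function $\chi$ is
$\phi/s$ plus a smooth function of $(z,s)$. So it has an expansion
$\chi\sim\sum_{p\le1}x^p\chi_p$, where the $\chi_p$ are functions on $M$ and
$\chi_1=\phi$. For a function $\psi$ on $M$ and a function $f$ of $t$ we have
$$\widetilde\Delta(f\psi)=\Bigl(\frac{nf_t}{x}+\frac{f_{tt}}{x(x+a)}\Bigr)\psi
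-\frac fx\,D\psi.$$
Taking $f=x^p$ and putting $A_p=ap(p+n)-D$, we obtain
$$\bigl(\widetilde\Delta-(n+2)\bigr)(x^p\psi)
=(p-1)(p+n+2)\,x^p\psi+x^{p-1}A_p\psi.$$
Therefore (\ref{lin}) says that
$$(1-p)(p+n+2)\,\chi_p=A_{p+1}\chi_{p+1}\qquad(p=0,-1,\dots,-n-1)$$
and that $\dot\cO=A_{-n-1}\chi_{-n-1}$. Hence
$$((n+2)!)^2\,\dot\cO=A_{-n-1}\cdots A_0A_1\phi.$$
Here $A_1=A_{-n-1}=\kappa-D$, $A_0=A_{-n}=-D$, and $A_{-j}=-D-aj(n-j)$ for
$1\le j\le n-1$. This proves the formula.
\end{proof}

On a K\"ahler-Einstein manifold $D(D-\kappa)$ is the Lichnerowicz operator, and
its square is the Hessian of the Calabi functional up to a constant \cite{Cal}.
The other factors of $P_\kappa(D)$ are positive when $\kappa>0$. When $\kappa<0$
they may have a kernel, and we shall make use of this in section 4.

Let $M$ be a Fano manifold and $T$ a compact torus of automorphisms of $M$. For a
$T$-invariant K\"ahler form $\omega$, let $\cP(\omega)$ be the space of all
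Hamiltonian functions of the elements of $\mathrm{Lie}(T)$, constants included.
It has dimension $\dim T+1$, it depends continuously on $\omega$, and its
elements are $T$-invariant functions $\theta$ with $\grad'\theta$ holomorphic.

\begin{prop}\label{open}
Let $\omega_0$ be a $T$-invariant obstruction flat metric in a rational class,
and let $\cL$ be the linearization of $\phi\mapsto\cO(\omega_0+\ddb\phi)$ at
$\phi=0$. Suppose that every $T$-invariant solution of $\cL\phi=0$ belongs to
$\cP(\omega_0)$. Then every rational K\"ahler class sufficiently close to
$[\omega_0]$ contains a $T$-invariant obstruction flat metric.
\end{prop}

\begin{proof}
Let $C_T^k$ be the space of $T$-invariant real functions of H\"older class
$C^{k,1/2}$. Let $E^k\subset C^k_T$ be the $L^2(\omega_0^n)$-orthogonal
complement of $\cP(\omega_0)$, and $\Pi$ the orthogonal projection onto it. By
Lemma \ref{local}, $\cL$ is a non-zero multiple of $\Delta^{n+3}$ up to terms of
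lower order. So $\cL:C_T^{2n+6}\to C_T^0$ is Fredholm of index zero.
Differentiating the identity of Proposition \ref{identities} (a) and using
$\cO(\omega_0)=0$, we see that the image of $\cL$ lies in $E^0$. Its kernel lies
in $\cP(\omega_0)$ by assumption. Since the index is zero, both inclusions are
equalities, and $\cL:E^{2n+6}\to E^0$ is an isomorphism.

Every real $\omega_0$-harmonic $(1,1)$-form $\alpha$ is $T$-invariant. For small
$\alpha$ the implicit function theorem gives a small $\phi\in E^{2n+6}$ such that
$\omega=\omega_0+\alpha+\ddb\phi$ satisfies $\Pi\,\cO(\omega)=0$, that is,
$\cO(\omega)\in\cP(\omega_0)$. By elliptic regularity $\phi$ is smooth. If
$[\omega]$ is rational, then $\cO(\omega)$ is $L^2(\omega^n)$-orthogonal to
$\cP(\omega)$ by Proposition \ref{identities} (a). But the $L^2(\omega^n)$
pairing between $\cP(\omega_0)$ and $\cP(\omega)$ is non-degenerate for
$\omega=\omega_0$, and hence for $\omega$ near $\omega_0$. Thus $\cO(\omega)=0$.
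\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
On each fibre of $K_M^\times$ the function $r^2$ is a strictly convex function of
$\log|\zeta|$ which tends to $0$ at $-\infty$. So it has positive derivative and
is unbounded. Hence $S=\{r=1\}$ is the circle bundle of a Hermitian metric $h$ on
$K_M$. Since $S$ is strictly pseudoconvex, $\omega_0=\ddb t$ is a K\"ahler form,
and it lies in $2\pi c_1(M)$. Along $S$ we have $d\log r^2=b\,dt$ with a positive
function $b$.

The Reeb vector field $\xi$ of the cone commutes with the rotations of the fibres
and is tangent to $S$. So it projects to a holomorphic Killing field of
$\omega_0$. Let $T$ be a maximal torus in the group of holomorphic isometries of
$\omega_0$ whose Lie algebra contains this field. Let $\widehat T$ be the torus
generated by the natural lift of $T$ to $K_M$ and the rotations of the fibres.
Then $\widehat T$ preserves $h$ and $\xi\in\mathrm{Lie}(\widehat T)$. It follows
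that $\widehat T$ preserves $r$ and $b$.

Near a point of $S$ there are holomorphic coordinates $(z,w)$ in which $\xi$ is a
constant multiple of $\partial/\partial(\mathrm{Im}\,w)$ and
$\log r^2=w+\bar w+\varphi(z)$. The transverse K\"ahler form
$\omega^\xi=\ddb\varphi$ is Einstein with a constant $\kappa>0$, because the cone
is Ricci-flat. With $e^w$ as a fibre coordinate, $S$ is locally the circle bundle
associated with $\omega^\xi$. By Theorem \ref{hessian} its obstruction vanishes.
Hence $\cO(\omega_0)=0$.

Let $\phi$ be a $T$-invariant function on $M$. The hypersurface
$S_\varepsilon=\{t+\varepsilon\phi=0\}$ is $\widehat T$-invariant. So it can be
written as $\{\log r^2+f_\varepsilon=0\}$, where $f_\varepsilon$ is a basic
function for the Reeb foliation of $\xi$, and
$f:=\partial_\varepsilon f_\varepsilon|_{\varepsilon=0}$ equals $b\phi$ on $S$.
Computing the obstruction of $S_\varepsilon$ from its two descriptions, we find
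that $\cO(\omega_0+\varepsilon\,\ddb\phi)$ and
$\cO(\omega^\xi+\ddb f_\varepsilon)$ agree on $S_\varepsilon$ up to a smooth
positive factor. Both vanish at $\varepsilon=0$. By Theorem \ref{hessian},
$\cL\phi$ is therefore a nowhere vanishing function times $P_\kappa(D^\xi)f$,
where $D^\xi$ is the operator $D$ of $\omega^\xi$ acting on basic functions.

Suppose that $\cL\phi=0$. The operator $D^\xi$ is symmetric and non-negative on
the compact manifold $S$, and the only non-negative roots of $P_\kappa$ are $0$
and $\kappa$. Hence $D^\xi(D^\xi-\kappa)f=0$. The Bochner identity of Matsushima
\cite{Mat}, in its transverse form (see \cite{FOW}), reads
$$\int_S|\db\,\grad'f|^2=\int_Sf\,D^\xi(D^\xi-\kappa)f.$$
So the transverse gradient $\grad'f$ is holomorphic. Formula (\ref{lift}) applied
to $\omega^\xi$ then gives a holomorphic vector field $V$ on $K_M^\times$ with
$V\log r^2=f$. It is $\widehat T$-invariant since $f$ is. In particular it
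projects to a holomorphic vector field on $M$, and $Vt$ is a function on $M$.
Evaluating on $S$ we get $Vt=f/b=\phi$, so that $\iota_V\omega_0=i\db\phi$. Thus
the real function $\phi$ is a Hamiltonian of a holomorphic Killing field of
$\omega_0$ which commutes with $T$. As $T$ is maximal, $\phi\in\cP(\omega_0)$.
The theorem now follows from Proposition \ref{open}.
\end{proof}

Two more lemmas are needed for Theorem \ref{main}.

\begin{lem}\label{cohom}
Let $M$ be a Fano manifold containing an effective divisor $E$ and a curve $C$
with $E\cdot C<0$. Then for $\varepsilon>0$ no K\"ahler metric in the class
$2\pi(c_1(M)+\varepsilon[E])$ has constant Ricci eigenvalues.
\end{lem}

\begin{proof}
Suppose that $\omega$ is such a metric, and let $\lambda$ be its largest Ricci
eigenvalue. Since $\int_M\rho\wedge\omega^{n-1}>0$ we have $\lambda>0$. The
closed form $\lambda\omega-\rho$ is semipositive and everywhere degenerate. Its
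class divided by $2\pi$ is
$$B=A+\lambda\varepsilon[E],\qquad A=(\lambda-1)\,c_1(M).$$
From $B\cdot C\ge0$ and $E\cdot C<0$ we get $\lambda>1$, so $A$ is a K\"ahler
class. For $1\le k\le n$ we then have
$$B^kA^{n-k}-B^{k-1}A^{n-k+1}=\lambda\varepsilon\,B^{k-1}A^{n-k}\cdot E\ge0.$$
Hence $B^n\ge A^n>0$. This contradicts $(\lambda\omega-\rho)^n=0$.
\end{proof}

\begin{lem}\label{aut}
Suppose that $M$ is compact, has no non-zero holomorphic vector fields, and that
the circle bundle $S$ is not diffeomorphic to a sphere. Then the identity
component $G$ of the CR automorphism group of $S$ is the group $U(1)$ of
rotations of the fibres. Consequently the transverse K\"ahler form of any
compatible Sasakian structure is a constant multiple of $\omega$.
\end{lem}

\begin{proof}
By a theorem of Schoen \cite{Sch}, the CR automorphism group of a compact
strictly pseudoconvex CR manifold other than the standard sphere is compact. Let
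$\xi_0$ generate $U(1)$. An element of $\mathrm{Lie}(G)$ commuting with $\xi_0$
projects to a holomorphic vector field on $M$, which is zero. So it is a function
times $\xi_0$, and the function is constant because the contact distribution is
preserved. Thus $U(1)$ is a maximal torus of $G$. If $G\ne U(1)$, a
representative of the non-trivial element of the Weyl group sends $\xi_0$ to
$-\xi_0$. This is impossible, since $\xi_0$ is transverse to the contact
distribution and the connected group $G$ preserves its co-orientation. Finally,
the Reeb vector field of a compatible Sasakian structure lies in
$\mathrm{Lie}(G)$, so it is a constant multiple of $\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first choose a K\"ahler-Einstein Fano manifold $M$ of dimension $n$ without
non-zero holomorphic vector fields, containing $E$ and $C$ as in Lemma
\ref{cohom}. For $n=2$ take a smooth cubic surface, which is K\"ahler-Einstein by
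Tian \cite{Ti90}, and let $E=C$ be a line. For $n=3$ take the blow-up of
$\bfC\bfP^3$ along a smooth intersection of two cubic surfaces, with $E$ the
exceptional divisor and $C$ a fibre of $E$. This threefold belongs to family 2.4
of the Mori-Mukai list and is K-stable by Cheltsov-Denisova-Fujita \cite{CDF}. So
it is K\"ahler-Einstein and has finite automorphism group \cite{CDS},
\cite{Ti15}. For $n\ge4$ take a product of copies of these two manifolds, with
$E$ pulled back from one factor and $C$ lying in a slice of that factor.

By Theorem \ref{exist} and Remark \ref{hyp}, for small rational $\varepsilon>0$
the class $2\pi(c_1(M)+\varepsilon[E])$ contains an obstruction flat metric. A
multiple of it arises from a Hermitian line bundle $(L,h)$, whose circle bundle
$S$ is then obstruction flat. Assertion (a) is Lemma \ref{cohom}. Since
$E\cdot C<0$ we have $b_2(M)\ge2$, and the Gysin sequence gives
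$b_2(S)=b_2(M)-1>0$. So Lemma \ref{aut} applies. It gives (b) and, together with
(a), the last assertion.
\end{proof}

\begin{ex}
Let $M$ be the blow-up of $\bfC\bfP^2$ at one or two points. Its automorphism
group is not reductive, so by the Matsushima-Lichnerowicz theorem it has no
K\"ahler metric of constant scalar curvature in any class. As $M$ is a toric Fano
surface, Theorem \ref{exist} gives obstruction flat metrics in all rational
classes near $2\pi c_1(M)$. In the class $2\pi c_1(M)$ itself the circle bundle
is the Sasaki-Einstein manifold of \cite{FOW}. In the classes which are not
proportional to $c_1(M)$ the contact distribution has non-zero real first Chern
class. Hence those circle bundles are not $\eta$-Einstein for any Reeb vector
field.
\end{ex}

\section{Construction of obstruction flat metrics in the canonical class}

The examples of Theorem \ref{main} lie in classes where constant Ricci
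eigenvalues are excluded for cohomological reasons. We now show that the converse
to the theorem of \cite{EXX} fails in the class of a K\"ahler-Einstein metric as
well. For $n=2$ and $\kappa=-1$, Theorem \ref{hessian} gives the linearized
operator
\begin{equation}\label{n2}
-\frac1{576}\,D^2(D+1)^2\Bigl(D-\frac13\Bigr),
\end{equation}
and we let an eigenvalue of $D$ pass through $1/3$.

\begin{thm}\label{canonical}
There are compact Riemann surfaces $\Sigma$ and $\Sigma'$ of genus two such that
the canonical class $-2\pi c_1(\Sigma\times\Sigma')$ contains an obstruction flat
K\"ahler metric of non-constant scalar curvature. No Sasakian structure
compatible with the CR structure of its circle bundle has constant transverse
scalar curvature.
\end{thm}

\begin{proof}
Fix $\Sigma'$, with its hyperbolic metric $\omega'$. On a hyperbolic surface we
have $\rho=-\omega$, and $2D$ is the non-negative Riemannian Laplacian. The first
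non-zero eigenvalue of $2D$ is larger than $3$ on the Bolza surface \cite{Jen}.
It is arbitrarily small on a surface of genus two with a sufficiently short
separating geodesic, as one sees from a test function which is locally constant
off the collar. Join the Bolza surface to such a surface by a real analytic path
of complex structures on a fixed smooth surface, and denote the resulting Riemann
surfaces by $\Sigma_\tau$. Their hyperbolic metrics $\omega_\tau$ depend
analytically on $\tau$, by the implicit function theorem applied to the constant
curvature equation.

Let $D_\tau$ be the operator $D$ of $\omega_\tau$, and $m(\tau)$ the number of
its eigenvalues in $(0,1/3)$, counted with multiplicity. At the initial point
$1/3$ is not an eigenvalue. By the analytic Fredholm theorem it is an eigenvalue
for only finitely many $\tau$. Since $m=0$ at the initial point and $m>0$ near
the final point, there is a value $\tau_0$ among these such that $m$ takes
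different values on the two sides of $\tau_0$.

For a small function $\phi$ on $\Sigma_\tau$ put
$\omega_{\tau,\phi}=\omega_\tau+\ddb\phi$. As $\omega'$ is locally homogeneous,
the local invariant $\cO(\omega_{\tau,\phi}+\omega')$ is a function on
$\Sigma_\tau$. Fix an area form $\nu$ on the underlying surface and define
$$F(\phi,\tau)=-\cO(\omega_{\tau,\phi}+\omega')\,\frac{\omega_{\tau,\phi}}{\nu}.$$
We apply Proposition \ref{identities} on $\Sigma_\tau\times\Sigma'$; by
approximation its identities hold for $\phi$ of class $C^{10,1/2}$. By (a), $F$
has mean value zero with respect to $\nu$. So we may regard $F(\cdot,\tau)$ as a
smooth map from a neighbourhood of $0$ in the functions of class $C^{10,1/2}$
with mean value zero to the functions of class $C^{0,1/2}$ with mean value zero.
By (b), it is the $L^2(\nu)$-gradient of a functional. We have $F(0,\tau)=0$, and
by (\ref{n2}) the Hessian of the functional at $0$ is
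$$\phi\longmapsto\frac1{576}\int_{\Sigma_\tau}\phi\,
D_\tau^2(D_\tau+1)^2\Bigl(D_\tau-\frac13\Bigr)\phi\ \omega_\tau.$$
It is the quadratic form of a self-adjoint elliptic operator. It is
non-degenerate for $\tau\ne\tau_0$ near $\tau_0$, and its Morse index is
$m(\tau)$.

We now use the bifurcation theorem for potential operators \cite{CL},
\cite{Kie}: if the Hessian along a trivial branch of critical points is Fredholm
and degenerates at an isolated parameter, and its Morse indices on the two sides
differ, then non-trivial critical points accumulate there. For the reader's
convenience we recall the reason. The Lyapunov-Schmidt reduction at $\tau_0$
gives a smooth family of functions on the finite dimensional kernel. Each has $0$
as a critical point, non-degenerate for $\tau\ne\tau_0$ and with different
indices on the two sides. If $0$ were the only critical point in a fixed ball for
all $\tau$ near $\tau_0$, its critical groups would not depend on $\tau$, which
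is a contradiction.

We thus obtain $\tau$ near $\tau_0$ and a small $\phi\ne0$ of mean value zero
with $F(\phi,\tau)=0$. By elliptic regularity $\phi$ is smooth. Put
$\Sigma=\Sigma_\tau$. Then $\omega_{\tau,\phi}+\omega'$ is an obstruction flat
metric in $-2\pi c_1(\Sigma\times\Sigma')$. If its scalar curvature were
constant, $\omega_{\tau,\phi}$ would be a metric of constant curvature on
$\Sigma$ with the same area as $\omega_\tau$. It would then equal $\omega_\tau$,
and $\phi$ would be zero. The last assertion follows from Lemma \ref{aut},
because $\Sigma\times\Sigma'$ has no non-zero holomorphic vector fields and the
circle bundle has infinite fundamental group.
\end{proof}

\end{document}
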